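\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{Theo}{Theorem}
\begin{document}
\title[The exponential sum over squarefree integers]{A short proof of the
minor arc bound for squarefree integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $r_\nu(N)$ count the ordered $\nu$-tuples of positive squarefree
integers with sum $N$. The asymptotic formula
$r_\nu(N)\sim\mathfrak{S}_\nu(N)N^{\nu-1}$ for $\nu\geq2$, in which
\[
\mathfrak{S}_\nu(N) = \frac{(6/\pi^2)^\nu}{(\nu-1)!}
\prod_{p^2\nmid N}\big(1-(1-p^2)^{-\nu}\big)
\prod_{p^2\mid N}\big(1-(1-p^2)^{1-\nu}\big),
\]
goes back to Evelyn and Linfoot \cite{EL}. Their error term was reduced by
Mirsky \cite{Mirsky}, and again by Br\"udern and Perelli \cite{BP}, who
built on \cite{BGPVW}. Under the generalized Riemann hypothesis the results
of \cite{BP} are essentially best possible for $\nu\geq4$. The case
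$\nu=3$ required a stronger minor arc estimate, which was found
independently by Schlage-Puchta \cite{SP} and Tolev \cite{Tolev}. This note
gives a simpler proof of that estimate.

For $N\geq2$ put $S(\alpha)=\sum_{n\leq N}\mu^2(n)e(\alpha n)$, where
$e(x)=e^{2\pi ix}$. Let $\mathfrak{m}(Q)$ consist of those $\alpha\in[0,1]$
for which $|q\alpha-a|\leq Q/N$ has no solution in coprime integers $a,q$
with $1\leq q\leq Q$. We write $\|x\|$ for the distance from $x$ to the
nearest integer, and $\tau(n)$ for the number of divisors of $n$. Implied
constants depend at most on $\varepsilon>0$. The estimate in question reads
as follows.

\begin{Theo}\label{thm:minorarcs}
If $1\leq Q\leq N^{1/2}$ and $\alpha\in\mathfrak{m}(Q)$, then
$S(\alpha)\ll N^{1+\varepsilon}Q^{-1}$.
\end{Theo}

The range $Q\leq N^{3/7}$ is \cite[Theorem~4]{BP}. Br\"udern and Perelli
also pointed out that the full range has the following consequence. As in
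\cite{SP}, we refer to \cite[Section~5]{BP} for this application, which
plays no part in our proofs.

\begin{Theo}\label{thm:three}
The generalized Riemann hypothesis implies that
\[
r_3(N)=\mathfrak{S}_3(N)N^2+\mathcal{O}(N^{5/4+\varepsilon}).
\]
\end{Theo}

Given $\alpha\in\mathfrak{m}(Q)$, Dirichlet's approximation theorem supplies
a reduced fraction $a/q$ with $1\leq q\leq N/Q$ and
$|q\alpha-a|\leq Q/N\leq 1/q$. Membership of $\mathfrak{m}(Q)$ forces
$q>Q$, so neither $q$ nor $N/q$ exceeds $N/Q$.
Theorem~\ref{thm:minorarcs} therefore follows from the next result. This is
the main theorem of \cite{SP} (Theorem~3 there, where the condition
$(a,q)=1$ is implicit), with $q\log N$ in place of $N^\varepsilon q$.

\begin{Theo}\label{thm:main}
Let $\alpha$ be real, and let $a$ and $q\geq1$ be coprime integers with
$|q\alpha-a|\leq q^{-1}$. Then
\[
S(\alpha)\ll N^{1+\varepsilon}q^{-1}+q\log N.
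\]
\end{Theo}

Tolev's approach rests on Heath-Brown's square sieve. By refining it,
Robles, Zaharescu and Zeindler \cite{RZZ} recently obtained the bound
$(N/q+q)(\log 2N)^5$, which we do not recover. The closest argument to ours
is the elementary one of \cite{SP}. It expands
$\mu^2(n)=\sum_{d^2\mid n}\mu(d)$ and splits both $d$ and $\|\alpha d^2\|$
into dyadic ranges. The $d$ in each range are then counted by means of a
division into blocks, the Cauchy--Schwarz inequality, the divisor bound and
the spacing of the multiples of $\alpha$, while $d\ll q^{1/2}$ is treated
separately.

We keep two ideas from that proof. One is to factor a difference of two
squares and apply the divisor bound. The other is the classical device of
replacing $\alpha$ by $a/q$ and summing over distinct residues, which
\cite{BP} and \cite{SP} use for $d\ll q^{1/2}$. Our observation is that the
replacement is affordable for every $d$, and that the $d$ which repeat a
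residue are sparse enough to be estimated trivially. This removes both
dyadic decompositions and the whole problem of counting the $d$ for which
$\|\alpha d^2\|$ is small.

Fix $q$. Call a positive integer $d$ \emph{old} if $d^2\equiv c^2\pmod q$
for some integer $c$ with $0\leq c<d$, and \emph{new} otherwise. Thus the
squares of the new integers are pairwise incongruent modulo $q$, and, since
$c=0$ is allowed, none of them is divisible by $q$.

\begin{Lem}\label{lem:old}
The sum of $d^{-2}$ over all old $d\leq\sqrt N$ is
$\ll N^{\varepsilon}q^{-1}$.
\end{Lem}

\begin{proof}
Each old $d\leq\sqrt N$ satisfies
\[
d^2\geq(d-c)(d+c)=jq
\]
for some integers $c,j$ with $0\leq c<d$ and $1\leq j\leq N/q$. For given
$j$, the divisor $d-c$ of $jq$ determines $d+c$, and hence $d$. By the
divisor bound $\tau(n)\ll n^{\varepsilon/2}$, the sum is therefore at most
\[
\sum_{j\leq N/q}\frac{\tau(jq)}{jq}
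\ll\frac{N^{\varepsilon/2}}{q}\sum_{j\leq N}\frac1j
\ll\frac{N^{\varepsilon}}{q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
As $|S(\alpha)|\leq N$, we may suppose that $q\leq N$. The identity
$\mu^2(n)=\sum_{d^2\mid n}\mu(d)$ gives
\[
|S(\alpha)|\leq\sum_{d\leq\sqrt N}T_d,\qquad\text{where}\quad
T_d=\bigg|\sum_{m\leq N/d^2}e(\alpha d^2m)\bigg|.
\]
Trivially $T_d\leq N/d^2$, so by Lemma~\ref{lem:old} the old $d$ contribute
$\ll N^{1+\varepsilon}q^{-1}$.

Summing the geometric progression, we also have
$T_d\|\alpha d^2\|\leq\frac12$. Since $|\alpha-a/q|\leq q^{-2}$, the two
bounds for $T_d$ combine to give
\[
T_d\,\Big\|\frac{ad^2}{q}\Big\|
\leq T_d\,\|\alpha d^2\|+\frac{T_d\,d^2}{q^2}
\leq\frac12+\frac{N}{q^2}.
\]
As $d$ runs through the new integers, the residues $ad^2$ modulo $q$ are
distinct and nonzero, because $(a,q)=1$. Hence the new $d$ contribute at
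most
\[
\Big(\frac12+\frac{N}{q^2}\Big)\sum_{r=1}^{q-1}\Big\|\frac rq\Big\|^{-1}
\leq\Big(q+\frac{2N}{q}\Big)\sum_{1\leq r\leq q/2}\frac1r
\ll\Big(q+\frac Nq\Big)\log N.
\]
Adding the two contributions proves the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGPVW} J. Br\"udern, A. Granville, A. Perelli, R. C. Vaughan and
T. D. Wooley, \emph{On the exponential sum over $k$-free numbers}, Philos.
Trans. Roy. Soc. London Ser. A \textbf{356} (1998), 739--761.

\bibitem{BP} J. Br\"udern and A. Perelli, \emph{Exponential sums and
additive problems involving square-free numbers}, Ann. Scuola Norm. Sup.
Pisa Cl. Sci. (4) \textbf{28} (1999), 591--613.

\bibitem{EL} C. J. A. Evelyn and E. H. Linfoot, \emph{On a problem in the
additive theory of numbers}, Math. Z. \textbf{30} (1929), 433--448, and
subsequent papers of the same title.

\bibitem{Mirsky} L. Mirsky, \emph{On a theorem in the additive theory of
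numbers due to Evelyn and Linfoot}, Proc. Cambridge Philos. Soc.
\textbf{44} (1948), 305--312.

\bibitem{RZZ} N. Robles, A. Zaharescu and D. Zeindler, \emph{On the
exponential sum over squarefree integers}, arXiv:2609.03961 (2026).

\bibitem{SP} J.-C. Schlage-Puchta, \emph{The exponential sum over
squarefree integers}, Acta Arith. \textbf{115} (2004), 265--268;
arXiv:1105.1616.

\bibitem{Tolev} D. I. Tolev, \emph{On the exponential sum with square-free
numbers}, Bull. London Math. Soc. \textbf{37} (2005), 827--834.

\end{thebibliography}
\end{document}
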